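\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}

\title[Phantoms for Mirrors of Invertible Polynomials]{Phantoms and Universality for Mirrors of Invertible Polynomials}
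\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every dg category over $\Q$ with a full exceptional collection is a semi-orthogonal component, with exceptional complement, of the category of maximally graded matrix factorizations of every invertible polynomial with sufficiently many variables and no quadratic monomial. Consequently these categories contain phantoms, and an exceptional collection whose length is the mirror Milnor number need not be full. Phantoms already occur in eight variables.
\end{abstract}

\maketitle

\section{Introduction}

A quasihomogeneous polynomial
\[
w=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}}\in\C[x_1,\ldots,x_n]
\]
with positive weights is \textsf{invertible} if its exponent matrix is nonsingular and the origin is its only critical point. By Kreuzer and Skarke \cite{KS}, it is a sum, in disjoint sets of variables, of polynomials of the following forms:
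\begin{enumerate}
\item chains $x_1^{a_1}x_2+\ldots+x_{k-1}^{a_{k-1}}x_k+x_k^{a_k}$, called Fermat when $k=1$;
\item loops $x_1^{a_1}x_2+\ldots+x_{k-1}^{a_{k-1}}x_k+x_k^{a_k}x_1$.
\end{enumerate}
We call the $n$ integers $a_i$ the \textsf{exponents} of $w$. Let $\Gamma_w$ be the group of diagonal matrices which multiply $w$ by a scalar, and let $w^T$ be the polynomial with the transposed exponent matrix. The category $\D[\A^n,\Gamma_w,w]$ of equivariant matrix factorizations is the expected mirror of the Fukaya--Seidel category of $w^T$.

Favero, Kaplan and Kelly \cite{FKK} proved that $\D[\A^n,\Gamma_w,w]$ has a full exceptional collection, of length equal to the Milnor number $\mu(w^T)$. Other constructions are due to Hirano--Ouchi \cite{HO} and Aramaki--Takahashi \cite{AT} for chains, to Habermann--Smith \cite{HS} for $n=2$, and to Kravets \cite{Krav} for $n\le 3$. When a collection is written down explicitly, generation has to be checked separately. One would therefore like to know whether every exceptional collection of length $\mu(w^T)$ is full and, more generally, which categories are semi-orthogonal components of $\D[\A^n,\Gamma_w,w]$.

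For smooth projective varieties the first question has been studied extensively. A \textsf{phantom} is a nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish. The first phantoms were found on varieties of general type \cite{GO,BGKS}. Kuznetsov conjectured that if one exceptional collection is full, then so is every other of the same length \cite{Kuz}. Krah disproved this with the blow-up of $\PP^2$ in ten general points \cite{Krah}, and Liu and Shen have since given examples on quivers with three vertices \cite{LS}. Krah's construction uses the freedom to choose the ten points generically. The coefficients of an invertible polynomial offer no such freedom, since they can be scaled away. Nevertheless, we prove the following.

\begin{theorem}\label{thm: phantom}
There is an integer $N$ with the following property. Let $w$ be an invertible polynomial with no quadratic monomial. Suppose that $w$ has at least $N$ variables, or that at least eight of its exponents are at least $N$. Then there is a semi-orthogonal decomposition
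\[
\D[\A^n,\Gamma_w,w]=\langle \cP,E_1,\ldots,E_{\mu(w^T)}\rangle
\]
in which each $E_i$ is an exceptional object and $\cP$ is a phantom.
\end{theorem}

In fact, in many variables there is no restriction at all on the exceptional collections defined over $\Q$ which can occur as part of a full one.

\begin{theorem}\label{thm: universal}
Let $\cC$ be a proper pretriangulated dg category over $\Q$ with a full exceptional collection of length $m$. There is an integer $N(\cC)$ such that, for every invertible polynomial $w$ in at least $N(\cC)$ variables with no quadratic monomial,
\[
\D[\A^n,\Gamma_w,w]\cong\langle \cC\otimes_\Q\C,E_1,\ldots,E_{\mu(w^T)-m}\rangle
\]
where each $E_i$ is an exceptional object. If $m=3$ and the collection is strong, the condition on the number of variables can be replaced by the condition that at least four exponents of $w$ are at least $N(\cC)$.
\end{theorem}

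The wall-crossings of \cite{FKK} reduce both theorems to statements about representations of finite posets. We then attach exceptional objects one at a time, as Orlov does when he realizes exceptional collections on projective varieties \cite{Orl16}. The point is to produce a prescribed gluing object, which may have moduli, from a rigid object that belongs to a full exceptional collection. We do this in two ways. The first realizes the gluing object as the chain complex of a filtered finite poset; it is a derived version of the realization of persistence modules by filtered complexes \cite{CZ}. The second performs ruler constructions by mutations, in the tradition of von Staudt and Mn\"ev \cite{Mn}, and keeps the number of variables bounded.

\begin{remark}
In the situation of Theorem~\ref{thm: phantom}, the category has one semi-orthogonal decomposition with $\mu(w^T)$ indecomposable components and another with $\mu(w^T)+1$ nonzero components. Thus the Jordan--H\"older property fails.
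\end{remark}

\begin{remark}
For $w=\sum x_i^{a_i}$, homological mirror symmetry is a theorem of Futaki and Ueda \cite{FU}. Both theorems therefore apply to the Fukaya--Seidel categories of these singularities.
\end{remark}

\begin{remark}
These results fall short of a classification. We do not estimate $N$, and we do not know the least number of variables in which a phantom occurs. By the last assertion of Theorem~\ref{thm: universal}, a non-full exceptional triple for a directed three-vertex algebra defined over $\Q$ would lower eight to four. We also do not address the existence of tilting objects, which \cite{FKK} establishes in the Gorenstein case.
\end{remark}

\section{Background}

Throughout, the ground field $\Bbbk$ is $\Q$ or $\C$. Categories are proper pretriangulated dg categories, equivalences are quasi-equivalences, and functors are derived. In a semi-orthogonal decomposition there are no morphisms from right to left. We write $[b]$ for the totally ordered set $\{1<\ldots<b\}$.

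\subsection{Extendable collections and gluing}

\begin{definition}
An exceptional collection in $\cT$ is \emph{extendable} if it is a subcollection of a full exceptional collection. We write $\cA\preceq\cT$ if $\cA$ is equivalent to the subcategory generated by an extendable collection.
\end{definition}

Suppose that $\cA\subseteq\cT$ is generated by an extendable collection. Mutating the remaining objects to the right \cite{Bon} gives
\begin{equation}\label{eq: complement}
\cT=\langle\cA,E_1,\ldots,E_s\rangle
\end{equation}
with each $E_i$ exceptional. Hence every full exceptional collection of $\cA$ is extendable in $\cT$. In particular, mutations of an extendable collection are extendable, and $\preceq$ is transitive. The relation $\preceq$ is preserved by extension of scalars. It is also preserved by tensor products, because the external products of two full exceptional collections form a full exceptional collection in the lexicographic order.

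Let $\cA$ have a full exceptional collection and let $Z_1,\ldots,Z_k\in\cA$. We denote by
\[
\cA[Z_1,\ldots,Z_k]=\langle\cA,E_1,\ldots,E_k\rangle
\]
the category obtained by gluing to $\cA$ mutually orthogonal exceptional objects $E_i$ along the dg modules
\[
\RHom(-,E_i)|_{\cA}=\RHom_{\cA}(-,Z_i).
\]
A dg category with a semi-orthogonal decomposition is recovered from its components and its gluing bimodule \cite[\S4]{KL}, \cite[\S3]{Orl16}. So any category $\langle\cA,E_1,\ldots,E_k\rangle$ with mutually orthogonal exceptional $E_i$ has this form, with $Z_i$ the image of $E_i$ under the right adjoint of the inclusion of $\cA$. Shifting the $Z_i$ does not change the category.

\begin{lemma}\label{lem: restrict}
Let $\iota:\cA\to\cT$ be the inclusion of a subcategory generated by an extendable collection, with right adjoint $\iota^!$. For all $Z_1,\ldots,Z_k\in\cT$,
\[
\cA[\iota^!Z_1,\ldots,\iota^!Z_k]\preceq\cT[Z_1,\ldots,Z_k].
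\]
\end{lemma}

\begin{proof}
The given collection followed by $E_1,\ldots,E_k$ is extendable in $\cT[Z_1,\ldots,Z_k]$, and $\RHom(\iota(-),Z_i)=\RHom(-,\iota^!Z_i)$.
\end{proof}

\subsection{Representations of posets}

All posets are finite. Let $\D(P)$ be the bounded derived category of functors from a poset $P$ to finite-dimensional vector spaces. Then $\D(P\times Q)=\D(P)\otimes\D(Q)$. The indecomposable projective $\sP_p$ takes the value $\Bbbk$ on $\{q\mid q\ge p\}$ and is zero elsewhere, so that $\RHom(\sP_p,M)=M(p)$. The indecomposable projectives form a full exceptional collection in a suitable order, and so do the indecomposable injectives. If $P$ has a greatest element, the constant functor $\Bbbk_P$ is one of these injectives.

For a monotone map $\varphi:F\to P$, pullback has a left adjoint $\varphi_!:\D(F)\to\D(P)$, and $\varphi_!\sP_f=\sP_{\varphi(f)}$. If $F\subseteq P$ has the induced order, then $\varphi_!$ is fully faithful and exhibits
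\begin{equation}\label{eq: subposet}
\D(F)\preceq\D(P).
\end{equation}
If moreover $F$ is upward closed, then $\varphi_!$ is extension by zero.

\begin{lemma}\label{lem: cylinder}
Let $\varphi:F\to P$ be monotone. Order $C_\varphi:=F\sqcup P$ by keeping the orders of $F$ and $P$ and setting $f<p$ whenever $\varphi(f)\le p$. If $(E_1,\ldots,E_k)$ is an extendable collection of mutually orthogonal objects in $\D(F)$, then
\[
\D(P)[\varphi_!E_1,\ldots,\varphi_!E_k]\preceq\D(C_\varphi).
\]
\end{lemma}

\begin{proof}
Let $j:F\to C_\varphi$ be the inclusion. The projectives give a decomposition $\D(C_\varphi)=\langle\D(P),j_!\D(F)\rangle$. The right adjoint of the inclusion of $\D(P)$ is restriction, and the definition of the order gives $(j_!E)|_P=\varphi_!E$. Now take the projectives of $P$ followed by the objects $j_!E_i$.
\end{proof}

\subsection{Factorization categories}

We abbreviate $\D[\A^n,\Gamma_w,w]$ to $\D_w$. For polynomials in disjoint variables, $\D_{w+v}\cong\D_w\otimes\D_v$ by \cite[Corollary 2.40]{BFK}. In one variable, $\D_{x^b}\cong\D([b-1])$; see for instance \cite{FU}. We need the following results.

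\begin{theorem}[{\cite[Theorems 1.1, 3.4 and 3.9, Lemma 3.5]{FKK}}]\label{thm: FKK}
For every invertible $w$, the category $\D_w$ has a full exceptional collection of length $\mu(w^T)$. Moreover, let $k\ge2$ and $a_1,\ldots,a_k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ is the loop with exponents $(a_1,\ldots,a_k)$ and $v$ is the chain with exponents $(a_k,a_1,\ldots,a_{k-1})$, then $\D_v\preceq\D_w$.
\item Let $w_j$ be the chain with exponents $(a_1,\ldots,a_j)$ and put $\mu_j=\mu(w_j^T)$. If $b\ge2$ and $(b-1)\mu_{k-1}\le\mu_k$, then $\D_{w_{k-1}+y^b}\preceq\D_{w_k}$.
\end{enumerate}
\end{theorem}

By the Milnor--Orlik formula, the numbers in (b) satisfy $\mu_j=a_1\cdots a_j-\mu_{j-1}$, where $\mu_0=1$.

\subsection{Krah's phantom}

\begin{theorem}[{\cite[Theorem 1.1]{Krah}}]\label{thm: Krah}
The blow-up of $\PP^2_\C$ in ten general points has an exceptional collection of thirteen line bundles which is not full.
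\end{theorem}

The ten points may be taken to be rational. Indeed, the line bundles have fixed divisor classes. By semicontinuity, they form an exceptional collection over a nonempty Zariski open set $U$ of configurations. Over $U$, mutate a relative generator through the collection. The result is a perfect complex whose support is proper over $U$, and the collection is full exactly on the fibers missing this support. So the locus where it is not full is closed. It is dense by Theorem~\ref{thm: Krah}, hence equal to $U$, and $U$ has a dense set of rational points.

We fix such a blow-up $X$ over $\Q$, with no three of the points collinear. By the blow-up formula \cite{Orl92}, $\D^b(X)$ has a full exceptional collection of length thirteen.

\section{Universality and the Existence of Phantoms}

\subsection{Warm-up: reduction to products of totally ordered sets}

\begin{proposition}\label{prop: grid}
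Let $w$ be an invertible polynomial in $n$ variables with no quadratic monomial, and let $a_1,\ldots,a_n$ be its exponents. There are integers $b_i\ge a_i$, at least $n/3$ of which are at least $3$, such that
\[
\D([b_1-1]\times\cdots\times[b_n-1])\preceq\D_w .
\]
\end{proposition}

\begin{proof}
All exponents are at least $2$, and those of the Fermat summands are at least $3$. Taking tensor products, it is enough to treat one summand of $w$, and the Fermat case is clear. By Theorem~\ref{thm: FKK}(a), we are reduced to a chain with exponents $a_1,\ldots,a_k\ge2$, where $k\ge2$.

Set $\beta_j=a_1\cdots a_j/\mu_{j-1}$ and $b_j=\lfloor\beta_j\rfloor$. The inequality $(b-1)\mu_{j-1}\le\mu_j$ is equivalent to $b\le\beta_j$. The recursion for $\mu_j$ gives
\[
\beta_1=a_1,\qquad \beta_{j+1}=\frac{a_{j+1}}{1-1/\beta_j}.
\]
Thus $b_j\ge a_j\ge 2$, and repeated use of Theorem~\ref{thm: FKK}(b) shows that $\bigotimes_j\D([b_j-1])\preceq\D_{w_k}$. If $\beta_j<3$, then $\beta_{j+1}>3$. Hence at least $\lfloor k/2\rfloor\ge k/3$ of the $b_j$ are at least $3$.
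\end{proof}

\subsection{Realizing exceptional collections on posets}\label{sec: posets}

In this subsection and the next, $\Bbbk=\Q$. For a poset $J$, let $|J|$ be its order complex, $C(J)$ its simplicial chain complex, and $\widetilde C(J)$ the augmented chain complex.

Fix a poset $P$, and adjoin a new least element $\hat0$. By a \emph{$P$-filtered poset} we mean a poset $J$ with a monotone map $\varphi:J\to P\cup\{\hat0\}$ such that $\varphi^{-1}(\hat0)$ is a single point $*$. For $p\in P$ put $J_p=\{x\mid\varphi(x)\le p\}$. The functor $p\mapsto\widetilde C(J_p)$ defines an object $\widetilde C(J_\bullet)\in\D(P)$.

\begin{lemma}\label{lem: realize}
Every object of $\D(P)$ is, up to shift, isomorphic to $\widetilde C(J_\bullet)$ for some $P$-filtered poset $J$.
\end{lemma}

\begin{proof}
Represent the object by a bounded complex $Z$ of projectives. After a shift, we may assume that it lies in homological degrees $m,\ldots,2m-2$ for some $m\ge2$. Adding indecomposable summands in order of increasing degree, we get complexes $0=Z_0,Z_1,\ldots,Z_l=Z$ with
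\[
Z_{i+1}=\Cone(\alpha:\sP_p[e]\to Z_i),\qquad m-1\le e\le 2m-3,
\]
where $p$ and $e$ depend on $i$. We realize each $Z_i$ by a $P$-filtered poset $J$ for which all $|J_q|$ are $(m-1)$-connected. For $i=0$, take $J=\{*\}$.

Suppose that $J$ realizes $Z_i$. Then $\alpha$ is a class in $\widetilde H_e(|J_p|;\Q)$. By the rational Hurewicz theorem \cite{KK}, the Hurewicz map of an $(m-1)$-connected space is a rational isomorphism in degrees at most $2m-2$. Multiplying $\alpha$ by a nonzero integer does not change its cone. We may therefore assume that $\alpha$ is represented by a simplicial map from a triangulated $e$-sphere to $|J_p|$. Let $S$ be the face poset of the sphere. Sending a simplex to the largest vertex of its image gives a monotone map $g:S\to J_p$ which represents $\alpha$.

Put $J'=J\sqcup S\sqcup\{c\}$. Keep the orders on $J$ and $S$, and for $x\in J$ and $s\in S$ declare that $c<s$, and that $x<s$ whenever $x\le g(s)$. Extend $\varphi$ by sending $S\sqcup\{c\}$ to $p$. This is monotone because $g(S)\subseteq J_p$.

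If $q\not\ge p$, then $J'_q=J_q$. If $q\ge p$, then $|J'_q|$ is the union along $|S|$ of $|J_q\sqcup S|$ and the cone $|S\sqcup\{c\}|$. The map $J_q\sqcup S\to J_q$ given by the identity and $g$ is a monotone retraction lying below the identity. It is thus a homotopy equivalence, and it is compatible with the inclusions as $q$ varies. The Mayer--Vietoris sequence of chain complexes is natural in $q$, so it gives
\[
\widetilde C(J'_\bullet)\cong\Cone\big(\sP_p\otimes\widetilde C(S)\xrightarrow{\,g\,}\widetilde C(J_\bullet)\big)\cong Z_{i+1}.
\]
Up to homotopy, $|J'_q|$ is obtained from $|J_q|$ by attaching at most one cell, of dimension $e+1\ge m$. It is therefore $(m-1)$-connected.
\end{proof}

\begin{proposition}\label{prop: one step}
For every $Z\in\D(P)$ there is a poset $P'$ with $\D(P)[Z]\preceq\D(P')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: realize}, we may assume that $Z=\widetilde C(J_\bullet)$. Adjoin new greatest elements to form $G=J\cup\{\hat1\}$ and $\widehat P=P\cup\{\hat0,\hat1\}$, and extend $\varphi$ by $\varphi(\hat1)=\hat1$. Let $F=G\times[2]$, and let $\psi:F\to\widehat P$ be the projection to $G$ followed by $\varphi$. We have
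\[
\D(F)=\langle\D(G)\boxtimes\sP_2,\ \D(G)\boxtimes\sP_1\rangle .
\]
Use the projectives of $G$ in the first component and the injectives of $G$ in the second. This shows that the pair $(\sP_*\boxtimes\sP_2,\ \Q_G\boxtimes\sP_1)$ is extendable. Its morphism complex is $\Q$, in degree zero. Hence its mutation
\[
E=\Cone(\sP_*\boxtimes\sP_2\to\Q_G\boxtimes\sP_1)
\]
is an extendable exceptional object, and $\psi_!E=\Cone(\varphi_!\sP_*\to\varphi_!\Q_G)$.

The bar resolution of $\Q_G$ has one summand $\sP_{x_j}$ for each chain $x_0<\ldots<x_j$ of $G$. Applying $\varphi_!$ shows that $(\varphi_!\Q_G)|_P=C(J_\bullet)$. Likewise $(\varphi_!\sP_*)|_P$ is the chain complex of the base point. So $(\psi_!E)|_P\cong Z$. By Lemmas~\ref{lem: restrict} and~\ref{lem: cylinder},
\[
\D(P)[Z]\preceq\D(\widehat P)[\psi_!E]\preceq\D(C_\psi).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: boolean}
If $\cC$ is a category over $\Q$ with a full exceptional collection, then $\cC\preceq\D([2]^M)$ for some $M$.
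\end{theorem}

\begin{proof}
We show by induction on the length of the collection that $\cC\preceq\D(P)$ for some poset $P$. In length one, $P$ is a point. In general, write $\cC\cong\cC'[Z]$, where $\cC'$ is generated by all but the last object. By induction there is an embedding $\iota:\cC'\to\D(P)$ exhibiting $\cC'\preceq\D(P)$. Since $\iota^!\iota Z\cong Z$, Lemma~\ref{lem: restrict} and Proposition~\ref{prop: one step} give
\[
\cC\preceq\D(P)[\iota Z]\preceq\D(P').
\]
Finally, $p\mapsto\{q\mid q\le p\}$ identifies any poset with an induced subposet of its lattice of subsets. Now apply \eqref{eq: subposet}.
\end{proof}

\subsection{Ruler constructions by mutation}\label{sec: ruler}

The construction above gives no control over the number of factors. We now show that four factors suffice for certain gluings.

Let $S_r$ be the poset with $r$ incomparable \emph{leaves} below a greatest element $\infty$. A representation of $S_r$ whose maps are injective is an \emph{arrangement} $(V;A_1,\ldots,A_r)$ of subspaces of $V$. For a nonempty set $I$ of leaves, let $L_I$ be the arrangement in $\Q$ with $A_i=\Q$ for $i\in I$ and $A_i=0$ otherwise. It is the extension by zero of an indecomposable injective on $I\cup\{\infty\}$, so it is extendable. The resolution of $L_I$ by $\sP_\infty^{|I|-1}\to\bigoplus_{i\in I}\sP_i$ gives, for any arrangement $Y=(V;A_i)$,
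\begin{equation}\label{eq: LI}
\RHom(L_I,Y)\cong\Big[V\longrightarrow\bigoplus_{i\in I}V/A_i\Big]
\end{equation}
in degrees $0$ and $1$. We call the intersection $\bigcap_{i\in I}A_i$ \emph{transverse} if this map is surjective.

A \emph{frame} in a $d$-dimensional space consists of the lines spanned by $e_1,\ldots,e_d$ and $e_1+\ldots+e_d$, for some basis $e_i$. The next lemma is classical. We include a proof because we need the sums to be direct and the intersections to be transverse.

\begin{lemma}\label{lem: net}
Let $V$ be a rational vector space of dimension $d\ge3$. If a set $\cL$ of subspaces of $V$ contains a frame and is closed under direct sums and transverse intersections, then it contains every subspace.
\end{lemma}

\begin{proof}
Let $\cL'$ be the set of subspaces spanned by lines belonging to $\cL$. It is contained in $\cL$ and is closed under all sums. We claim that it is closed under all intersections. By completing a basis with lines of the frame, we can write any member of $\cL'$ as an intersection of hyperplanes in $\cL'$. So it suffices to consider $A\cap H$, where $A,H\in\cL'$ and $H$ is a hyperplane not containing $A$. Write $A=l_1\oplus\cdots\oplus l_k$ with lines $l_i\in\cL$ and $l_1\not\subseteq H$. For $i>1$, the intersection $(l_1\oplus l_i)\cap H$ is transverse, and so is a line in $\cL$. These lines span $A\cap H$, which proves the claim.

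Now work in the affine chart $x_d=1$ of $\PP(V)$, which has dimension at least two. The set $\cL'$ contains the hyperplane at infinity and the origin. It also contains the unit points of the axes, since
\[
\langle e_i+e_d\rangle=\langle e_i,e_d\rangle\cap\langle e_1+\ldots+e_d,\ e_j\ (j\ne i,d)\rangle .
\]
We can draw parallels in $\cL'$, and hence complete parallelograms. This produces all integral points of the chart. Every rational point of the chart is the intersection of two distinct lines, each through two integral points. Every rational point at infinity lies on such a line. So $\cL'$ contains all points of $\PP(V)$, and therefore all subspaces.
\end{proof}

Call a representation $E$ of $S_r\times S_s$ \emph{good} if it is an extendable exceptional object and its restrictions to $S_r\times\{\infty\}$ and $\{\infty\}\times S_s$ are arrangements. These are arrangements in the same space $V=E(\infty,\infty)$. We call their members the \emph{rows} and the \emph{columns} of $E$, respectively.

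\begin{lemma}\label{lem: move}
Let $E$ be good, and let $B\subseteq V$ be a direct sum or a transverse intersection of some of its rows. Then $E$ extends to a good representation of $S_r\times S_{s+1}$ whose new column is $B$. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
Let $Y=(V;A_i)$ be the arrangement of rows, and let $I$ index the chosen rows. For a direct sum, let $M_1,\ldots,M_c$ be the projectives $\sP_i$ with $i\in I$. For an intersection, let $c=1$ and $M_1=L_I$. In both cases the $M_a$ form an extendable collection of mutually orthogonal objects in $\D(S_r)$, and each $\RHom(M_a,Y)$ lies in degree zero. Furthermore, the evaluation map
\[
M:=\bigoplus_a M_a\otimes\Hom(M_a,Y)\longrightarrow Y
\]
is, at $\infty$, the inclusion of $B$ in $V$.

Let $\Q_{s+1}$ be the simple representation of $S_{s+1}$ at the new leaf. We have
\[
\D(S_r\times S_{s+1})=\langle\D(S_r)\boxtimes\Q_{s+1},\ \D(S_r\times S_s)\rangle ,
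\]
so the objects $M_a\boxtimes\Q_{s+1}$ followed by $E$ form an extendable collection. The resolution $\sP_\infty\to\sP_{s+1}$ of $\Q_{s+1}$ gives
\[
\RHom(M_a\boxtimes\Q_{s+1},E)\cong\Hom(M_a,Y)[-1].
\]
The left mutation of $E$ through the $M_a\boxtimes\Q_{s+1}$ is therefore the universal extension
\[
0\to E\to E'\to M\boxtimes\Q_{s+1}\to0 .
\]
Thus $E'$ is exceptional and extendable. It agrees with $E$ on $S_r\times S_s$, and its new structure map is the evaluation $M\to Y$. So $E'$ is good and its new column is $B$.
\end{proof}

\begin{proposition}\label{prop: arrangement}
Every arrangement in a rational vector space of dimension $d\ge3$ is a subarrangement of the rows of a good representation.
\end{proposition}

\begin{proof}
In $\D(S_{d+1})$, the right mutation of $\sP_\infty$ through $\sP_1,\ldots,\sP_{d+1}$ is, up to shift, the cokernel of the diagonal map $\sP_\infty\to\bigoplus_i\sP_i$. This cokernel is a frame in a space of dimension $d$. Hence a frame is a good representation of $S_{d+1}\times S_0$.

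Lemma~\ref{lem: move} lets us append any direct sum or transverse intersection of rows as a column. Applied to a sum with one term, it then lets us copy that column to a new row. Existing rows are never changed. By Lemma~\ref{lem: net}, finitely many steps append any prescribed finite list of subspaces.
\end{proof}

Let $\cK_m$ be the bounded derived category of the Kronecker quiver with $m$ arrows, over $\Q$.

\begin{theorem}\label{thm: four}
For any representations $Z_1,\ldots,Z_k$ of the Kronecker quiver over $\Q$, there is an integer $b$ with
\[
\cK_m[Z_1,\ldots,Z_k]\preceq\D([b]^4).
\]
\end{theorem}

\begin{proof}
Put $r=m+2$ and $I=\{1,\ldots,m+1\}$. We have $\D(S_r)=\langle\D(S_{m+1}),\sP_r\rangle$, so the pair $(L_I,\sP_r)$ is extendable. By \eqref{eq: LI}, $\RHom(L_I,\sP_r)=\Q^m[-1]$. We obtain an embedding $\iota:\cK_m\to\D(S_r)$ which sends the two simple representations to $L_I$ and $\sP_r$. Extensions of arrangements are arrangements, so each $\iota Z_a$ is an arrangement.

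Let $R$ be the arrangement in $\Q$ with $A_1=A_r=0$ and all other $A_i$ equal to $\Q$. Then $\RHom(\sP_r,R)=0$, and $\RHom(L_I,R)=0$ by \eqref{eq: LI}. Hence $Y_a=\iota Z_a\oplus R^{\oplus3}$ is an arrangement of dimension at least three with $\iota^!Y_a\cong Z_a$.

By Proposition~\ref{prop: arrangement}, there is a good representation $E_a$ of some $S_{r_a}\times S_{s_a}$ whose first $r$ rows form $Y_a$. Extending by zero, we may assume that all the $r_a$ equal one integer $r'$. Let
\[
F=S_{r'}\times(S_{s_1}\sqcup\cdots\sqcup S_{s_k}),
\]
and let $\varphi:F\to S_{r'}$ be the projection. The $E_a$ live on distinct connected components of $F$, so they form an extendable collection of mutually orthogonal objects. Since $S_{s_a}$ has a greatest element, $\varphi_!E_a$ is the arrangement of rows of $E_a$. Moreover $C_\varphi=S_{r'}\times T$, where $T$ is obtained from $\bigsqcup_aS_{s_a}$ by adjoining a greatest element. By Lemmas~\ref{lem: restrict} and~\ref{lem: cylinder},
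\begin{align*}
\cK_m[Z_1,\ldots,Z_k]&\preceq\D(S_r)[Y_1,\ldots,Y_k]\\
&\preceq\D(S_{r'})[\varphi_!E_1,\ldots,\varphi_!E_k]\preceq\D(S_{r'}\times T).
\end{align*}

Both $S_{r'}$ and $T$ are rooted trees, with the root as greatest element. Such a poset with at most $b$ elements is an induced subposet of $[b]^2$. To see this, draw the tree in the plane and list its vertices in postorder twice, once from left to right and once from right to left. Then $x<y$ exactly when $x$ precedes $y$ in both lists. We conclude by \eqref{eq: subposet}.
\end{proof}

\begin{corollary}\label{cor: eight}
If $X'$ is the blow-up of $\PP^1\times\PP^1$ in finitely many distinct rational points, then $\D^b(X')\preceq\D([b]^8)$ for some $b$.
\end{corollary}

\begin{proof}
Let the points be $(p_i,q_i)$ for $1\le i\le k$, let $\pi$ be the blow-up, and let $C_i$ be the exceptional curves. The blow-up formula \cite{Orl92} gives
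\[
\D^b(X')=\langle\pi^*\D^b(\PP^1\times\PP^1),\mathcal O_{C_1},\ldots,\mathcal O_{C_k}\rangle .
\]
The $\mathcal O_{C_i}$ are mutually orthogonal and $\pi_*\mathcal O_{C_i}=\mathcal O_{p_i}\boxtimes\mathcal O_{q_i}$. Therefore
\begin{equation}\label{eq: blowup}
\D^b(X')\cong\big(\D^b(\PP^1)\otimes\D^b(\PP^1)\big)[\mathcal O_{p_1}\boxtimes\mathcal O_{q_1},\ldots,\mathcal O_{p_k}\boxtimes\mathcal O_{q_k}].
\end{equation}

Let $\cA=\D^b(\PP^1)[\mathcal O_{p_1},\ldots,\mathcal O_{p_k}]$ and $\cA'=\D^b(\PP^1)[\mathcal O_{q_1},\ldots,\mathcal O_{q_k}]$, with glued objects $E_i$ and $E'_i$. In the product collection of $\cA\otimes\cA'$, keep the four line bundles and the objects $E_i\boxtimes E_i'$. They generate the category \eqref{eq: blowup}, so $\D^b(X')\preceq\cA\otimes\cA'$. Beilinson's equivalence $\D^b(\PP^1)\cong\cK_2$ sends skyscraper sheaves to representations. Hence Theorem~\ref{thm: four} applies to both factors.
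\end{proof}

\subsection{Proofs of Theorems~\ref{thm: phantom} and~\ref{thm: universal}}

\begin{proof}[Proof of Theorem~\ref{thm: universal}]
Choose $M$ as in Theorem~\ref{thm: boolean}. If $w$ has at least $3M$ variables, then $[2]^M$ is an induced subposet of the product in Proposition~\ref{prop: grid}. After extending scalars, we obtain
\[
\cC\otimes_\Q\C\preceq\D([2]^M)\preceq\D_w .
\]
The decomposition is now \eqref{eq: complement}. All full exceptional collections of $\D_w$ have length $\operatorname{rank}K_0(\D_w)$, which is $\mu(w^T)$ by Theorem~\ref{thm: FKK}. So there are $\mu(w^T)-m$ remaining objects.

Suppose that $\cC$ has a full strong exceptional collection $(G_1,G_2,G_3)$. Then $\langle G_1,G_2\rangle$ is the derived category of a Kronecker quiver, with $G_1$ and $G_2$ as its projectives. By strongness, the object $Z$ representing $\RHom(-,G_3)$ on this subcategory is a representation of the quiver. Theorem~\ref{thm: four} gives $\cC\preceq\D([b]^4)$ for some $b$. By Proposition~\ref{prop: grid}, we have $\D([b]^4)\preceq\D_w$ as soon as four exponents of $w$ exceed $b$.
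\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: phantom}]
Let $X$ be the surface over $\Q$ fixed after Theorem~\ref{thm: Krah}. Contracting the strict transform of the line through the first two points exhibits $X$ as the blow-up of $\PP^1\times\PP^1$ in nine distinct rational points. Let $b$ be given by Corollary~\ref{cor: eight}, and take $N$ larger than both $b$ and $N(\D^b(X))$.

Under the first hypothesis on $w$, apply Theorem~\ref{thm: universal}. Under the second, apply Corollary~\ref{cor: eight} and Proposition~\ref{prop: grid}. In either case
\[
\D_w\cong\langle\D^b(X_\C),E_{14},\ldots,E_{\mu(w^T)}\rangle
\]
with each $E_i$ exceptional. By the choice of $X$, we have $\D^b(X_\C)=\langle\cP,E_1,\ldots,E_{13}\rangle$, where $E_1,\ldots,E_{13}$ are exceptional and $\cP\ne0$. Since $\D^b(X_\C)$ also has a full exceptional collection of length thirteen, additivity shows that $K_0(\cP)$ and $\mathrm{HH}_*(\cP)$ vanish. Substituting this decomposition in the previous one proves the theorem.
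\end{proof}

\end{document}
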